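# THE GENUS OF SINGULAR VARIETIES WITH CANONICAL CURVE SECTION AND THE CORANK OF THE GAUSSIAN MAP

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 14J45. Secondary 14J28, 14H10.

## 1. INTRODUCTION

Let $X\subset\mathbb P^{g+n-2}$ be a complex variety of dimension $n\ge3$, not a cone, whose general curve section is a smooth canonical curve of genus $g$ and whose general surface section is a K3 surface with at worst rational double points. In this article we determine the largest possible $g$ for every $n$, with no assumption on the Picard number, the index or the other singularities of $X$. The answer is

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|---|
| largest $g$ | 37 | 31 | 26 | 21 | 17 | 17 | 13 | 13 | 10 |

(see Theorem (4.2)). We also prove that the Gaussian map of a K3 section of genus at least 11 and Clifford index at least 3 has corank at most 8, and that this value is attained (see Theorem (4.3)).

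Ciliberto, Lopez and Miranda [CLM, Theorems (3.2), (3.11)] used Gaussian maps to find the possible dimensions and genera when $X$ is smooth with Picard number one. The smooth case is completely classified ([Mu], [Me]), and [BKM] treats prime varieties with factorial terminal singularities. For general $X$, Prokhorov [P] proved $g\le37$, which is the first column above, and Karzhemanov [K] listed the threefolds with $34\le g\le 36$. We use both results. For $n\ge4$ we know of no earlier general bound better than $g\le 37$. Particular families are studied in [To], [CD], [DS] and [D]. They include a fivefold of genus 26 and an eightfold of genus 17, which turn out to be extremal. For the corank, Ciliberto, Dedieu and Sernesi [CDS] obtained the bound 20 and suspected it to be far from sharp.

Our method is to restrict the bundle of principal parts of $\mathcal O_X(1)$ to a K3 section. Its Euler characteristic there is known, and the inequalities of Bogomolov and Mukai bound the Euler characteristics of its stable factors. If $g$ and $n$ are large, this forces the tangent sheaf of $X$ to be very unstable. The results of Campana and Păun [CP] then produce a fibration of $X$ in linear spaces or in quadrics, and such varieties can be bounded directly.

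Destabilizing foliations were used to bound degrees of Fano threefolds in [JLL]. The passage from the tangent bundle to its canonical extension is an idea of Tian [Ti]. For low gonality we use scrolls, as in [S] and [CPS].

Section 2 treats the fibred varieties and those of low gonality. Section 3 contains the stability argument. In section 4 we construct the extremal examples and prove the two theorems.

## 2. VARIETIES FIBRED IN LINEAR SPACES OR IN QUADRICS

We call a variety $X$ as in the first sentence of the introduction *admissible*. We set $k=n-2$ and $d=2g-2$, and write $H$ for the hyperplane class and its pull-backs. Then $X$ is normal and arithmetically Gorenstein, with $-K_X=kH$. If $n\ge4$, a general hyperplane section is again admissible, since a vertex is a point of multiplicity $d$ and a general section does not change multiplicities.

**Lemma (2.1).** *An admissible variety has canonical singularities and is rationally connected.*

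*Proof:* For threefolds, canonicity is shown in the proof of [P, Corollary 1.6]. In general $X$ is canonical if and only if $K+kH$ has a section on a resolution. For $n\ge4$ such a section lifts from a general hyperplane section by Kawamata–Viehweg vanishing. Rational connectedness follows from [Z]. ∎

Until the end of section 3, $X$ is admissible with $g\ge11$ and $2\le k\le9$. Fix a resolution $Y\to X$ which is an isomorphism over the smooth locus and is minimal over the points of codimension two. The intersection $S$ of $k$ very general members of $|H|$ on $Y$ is a smooth K3 surface, and $L=H|_S$ is nef with $L^2=d$. Degrees and slopes refer to $H$ on $Y$ and to $L$ on $S$.

Let $\varepsilon\ge3$ be the least degree of an elliptic pencil on $S$, or $\infty$ if there is none. A class of positive degree has degree at least $\varepsilon$ if it is isotropic, and at least $\sqrt{2d}$ if its square is positive. We use the results of [SD] freely.

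We say that $X$ is *excessive* if it falls in a column of the following table. Our task is to show that this never happens.

**Table (2.2)**

| $k$ | 2 | 3 | 4 | 5 | 7 | 8, with $\varepsilon\ge5$ | 9, with $\varepsilon\le4$ |
|---|---|---|---|---|---|---|---|
| $d$ | $\ge62$ | 52–60 | 42–50 | 34–40 | 26–32 | 20–24 | 20–24 |

We say that $X$ is *ruled* if it has a rational map whose general fibre is a linear space of dimension at least $k-1$. It is *quadric fibred* if it has one whose general fibre is an irreducible quadric of dimension $k$.

**Lemma (2.3).** *(i) The embedded tangent spaces to $X$ at the general points of $S$ have no common point.*

*(ii) No rational map on $X$ has linear general fibres of dimension at least $k$.*

*Proof:* Let $\delta_j$ be the dimension of the intersection of the tangent spaces at $j$ general points. As $X$ is not a hypersurface, its secant variety has dimension at least $n+2$, so $\delta_2\le n-2$ by Terracini's lemma. As $X$ is not a cone, $\delta_j$ decreases strictly until it reaches $-1$. Thus $\delta_{n+1}=-1$. Since $S$ contains $g+1\ge n+1$ general points, (i) follows.

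In (ii) we may cut the fibres down to dimension $k$. Then $S$ is birational to the base, which is rationally connected. This is absurd. ∎

**Lemma (2.4).** *Suppose $\varepsilon\ge5$ and $d\le50$. Let $\mathcal F$ be a torsion free sheaf of rank $r$ on $S$ with $\mu_{\min}(\mathcal F)>0$, globally generated outside finitely many points and curves of degree zero. Then there is a divisor $M$ without fixed components such that $M\cdot L=\deg\mathcal F$ and $h^0(M)\ge r+1$. Hence $M^2\ge2r-2$ or $\deg\mathcal F\ge5r$, and in both cases*
$$\deg\mathcal F\ge\max\{5,\sqrt{2d(r-1)}\}.$$

*Proof:* The argument is standard (compare [GL]). Let $\mathcal F'$ be the double dual of the subsheaf generated by the sections, and let $M=\det\mathcal F'$. Then $r+1$ general sections generate $\mathcal F'$ off a finite set, and they give an exact sequence $0\to\mathcal F'^*\to\mathcal O^{r+1}\to M$. Since $H^0(\mathcal F'^*)=0$, we get $h^0(M)\ge r+1$. ∎

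**Proposition (2.5).** *If $X$ is ruled and $\varepsilon\ge4$, then $X$ is not excessive.*

*Proof:* There are a smooth projective threefold $W$ and a globally generated bundle $\mathcal E$ of rank $k$ on $W$ such that $\mathbb P(\mathcal E)\to X$ is birational. The divisor $A=\det\mathcal E$ is free and big. Moreover $K_W+A$ is effective, because it pulls back to $K+kH$.

A general $k$-dimensional space $U\subset H^0(H)$ cuts on $\mathbb P(\mathcal E)$ a smooth surface $\Sigma$ birational to $S$. It maps isomorphically onto the degeneracy locus of $U\otimes\mathcal O\to\mathcal E$, which belongs to $|A|$. On $\Sigma$ we have an exact sequence
$$0\to M^{-1}\to U\otimes\mathcal O_\Sigma\to\mathcal E|_\Sigma\to L\to0,$$
so $M$ is free and $A|_\Sigma=L+M$.

We claim that $h^0(M)\ge k$. Otherwise $M^{-1}\subset U'\otimes\mathcal O$ for a hyperplane $U'\subset U$. The quotient of $\mathcal E|_\Sigma$ by the image of $U'$ is an extension of $L$ by $\mathcal O$, and it splits since $H^1(L^{-1})=0$. This quotient defines a line of $X$ through each point of $\Sigma$, and the splitting says that these lines have a common point. This contradicts Lemma (2.3).

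Push $M$ forward to $S$, keeping its name, and set $L'=L+M$.

*Claim (2.6). One of the following holds:*

*(a) $L'^2\le64$;*

*(b) $L'^2=66$ or $70$, and there is an isotropic class $F$ with $L'\cdot F=6$ or $5$ respectively;*

*(c) $L'=6h$ with $h^2=2$.*

*Proof of Claim (2.6):* Run the minimal model program for the terminal pair $(W,|A|)$. By [A, Lemma 1.22] and [P, Lemma 3.4] it ends with a terminal threefold $W'$ on which $K_{W'}+A'$ is nef and $A'$ is nef and Cartier. The transformed system has finite base locus and smooth general member $\Sigma'$.

The smooth members of $|A|$ are deformations of $\Sigma$, so $\Sigma'$ is a minimal K3 surface. Thus $(K_{W'}+A')\cdot A'^2=0$, which forces $K_{W'}+A'\sim0$. Specialization of these members to $\Sigma$ gives an isometric embedding $\operatorname{Pic}\Sigma'\to\operatorname{Pic}S$, for $\Sigma'$ very general, which sends $A'$ to $L'$.

The anticanonical model of $W'$ is therefore a Gorenstein canonical Fano threefold of degree $L'^2$. By [P, Theorem 1.5] and [K, Theorem 1.5], those of degree greater than 64 are the following.

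- $\mathbb P(1,1,1,3)$ and $\mathbb P(1,1,4,6)$, of degree 72. Their K3 sections are polarized by $6h$. In the second case $h=2E+\sigma$, with $E$ an elliptic fibre and $\sigma$ a section.
- The projection of $\mathbb P(1,1,4,6)$ from a cDV point of its singular line, of degree 70. The polarization is $12E+5\sigma$.
- The anticanonical image of $\mathbb P(\mathcal O(5)\oplus\mathcal O(2)\oplus\mathcal O)$ over $\mathbb P^1$, of degree 66. The fibres are mapped by $x^3,x^2y,x^2z,xy^2,xyz,xz^2,y^3$ onto sextic surfaces, which cut an elliptic pencil.

This proves the claim.

Suppose first that $M=jE$ for an elliptic pencil $|E|$, so $j\ge k-1$ and $L'\cdot E=L\cdot E\ge4$. In case (b) we have $L'\cdot E\ge5$. Indeed, otherwise $E\cdot F\ge1$, and the Hodge index theorem for $E+F$ gives $100\ge132$. In case (c) we have $L'\cdot E\ge6$. Hence
$$d=L'^2-2j\,L'\cdot E\le\max\{64-8(k-1),\ 70-10(k-1),\ 72-12(k-1)\},$$
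and $X$ is not excessive.

Otherwise $M^2\ge\max\{2,2k-4\}$, and $M\cdot F\ge2$ for every isotropic $F$ of positive degree. This excludes $L'^2=70$, where we would get $L\cdot F\le3$.

If $L'^2\le66$, then $\sqrt d+\sqrt{M^2}\le\sqrt{66}$. This gives $d\le44,36,32,24,20,18$ for $k\ge2,4,5,7,8,9$ respectively. In case (c) we have $L\cdot h\le12-\lceil\sqrt{2M^2}\,\rceil$ and $2d\le(L\cdot h)^2$. This gives $d\le50,40,32,24,18$ for $k\ge2,4,5,7,9$.

Only the column $k=8$, $\varepsilon\ge5$ remains. In case (c) we must have $L\cdot h=7$ and $d=12+M^2=24$, and then $L-3h$ is isotropic of degree 3. In the other cases $d=20$, $M^2=12$ and $L\cdot M\in\{16,17\}$. If $L\cdot M=16$, then $L-M$ is isotropic of degree 4. If $L\cdot M=17$, then $L'^2=66$ and $L\cdot F\le4$. Each case contradicts $\varepsilon\ge5$. ∎

**Proposition (2.7).** *If $X$ is quadric fibred but not ruled, and $\varepsilon\ge5$, then $d\le40$ and $X$ is not excessive.*

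*Proof:* A quadric of rank 3 has a unique ruling by linear spaces of codimension one. So the fibres have rank $u+2$ with $u\ge2$.

On a smooth rational surface $B$, the fibres are given by a globally generated bundle $\mathcal E$ of rank $k+2$ and a section $q$ of $\operatorname{Sym}^2\mathcal E(-D)$. After blowing up $B$ we may assume that $q$ vanishes nowhere and that its $2\times2$ minors generate an invertible ideal $\mathcal O(-\Psi)$. We may also assume that the vertices of the quadrics define a quotient bundle of $\mathcal E$, of rank $r=k-u$ and determinant $M$. This bundle has no trivial summand because $X$ is not a cone, so $h^0(M)\ge r+1$ as in Lemma (2.4).

A general choice of $k$ sections picks a line in each fibre of $\mathbb P(\mathcal E)$. These lines meet the quadrics in a finite double cover of $B$ birational to $S$, with involution $\iota$. The push-forward of $L$ is $N=2\det\mathcal E-D$. It is nef, and $2N^2=(L+\iota^*L)^2\ge4d$. The branch divisor is $\Psi+\Gamma$, where
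$$\Gamma\sim2\det\mathcal E-2D-\Psi$$
moves without base points. The discriminant of the nondegenerate part of $q$ has class $2\det\mathcal E-2M-(u+2)D$. By the theory of elementary divisors it vanishes on $(u+1)\Psi$. Therefore
$$(u+1)\Gamma-uN-2M\quad\text{is effective.}\tag{2.8}$$
In particular $\Gamma$ is nef and big.

Next we show that $2K_B+\Gamma$ has Iitaka dimension at most zero. In the Grassmann bundle of lines, let $\mathcal D$ be the closure of the locus of lines tangent to the general quadrics. It contains no fibre. On a general fibre it is smooth in codimension two, because $u+2\ge4$. On every fibre it is a quadric section, so its components there have multiplicity at most 2. Thus the pair with boundary $\frac12\mathcal D$ is canonical in codimension two.

Our choices of lines are sections of the Grassmann bundle, and their evaluation map is smooth. So $(B,\frac12\Gamma)$ is canonical by Bertini's theorem. Sections of $m(2K_B+\Gamma)$ therefore inject into those of $m(2K+\text{branch curve})$ on $S/\iota$, and the latter divisor is trivial. This proves the assertion.

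Run the minimal model program for $2K_B+\Gamma$. It ends with a plane, with a ruled surface, or with a surface on which $\Gamma\equiv-2K$. Pulling back a line $h$ or a ruling $f$, we have one of the following:

(α) $\Gamma\cdot f\le3$;  (β) $\Gamma\cdot h\le6$;  (γ) $\Gamma\cdot f=4$ and $\Gamma^2\le32$.

The number $N\cdot f$ is the degree of a moving curve on $S$, so it is at least 5. By (2.8) this excludes (α), and it gives $u\le4$ in (γ).

In case (β) put $a=N\cdot h$ and $m=M\cdot h$. Then
$$a^2\ge2d\ge40,\qquad u(a-6)+2m\le6,\qquad r\le m(m+3)/2.$$
If $a\ge8$ we get $a\le9$, $d\le40$ and $k\le4$. If $a=7$ we get $d\le24$ and $k\le7$. So $X$ is not excessive.

In case (γ), (2.8) gives $(uN+2M)^2\le32(u+1)^2$, whence
$$d+\frac{2\,N\cdot M}{u}+\frac{2M^2}{u^2}\le16\Big(1+\frac1u\Big)^2.$$
So $d\le36$. If $X$ is excessive, then $5\le k\le8$ and $1\le r\le6$. The degree bound of Lemma (2.4), applied to the transform of $M$ on $S$, gives $N\cdot M\ge2r+3$. Hence
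$$d\le20+\frac{26-4k}{u}+\frac{16-2M^2}{u^2}.$$
This contradicts Table (2.2) unless $k=8$, $u=2$ and $M^2\le2$. In that case $h^0(M)\ge7$ forces $|M|$ to be composed with a pencil. Then $N\cdot M\ge30$ and $d\le6$, which is absurd. ∎

We now turn to elliptic pencils of low degree.

**Lemma (2.9).** *Suppose that $e=\varepsilon\le5$ and $e^2<d$. Then there is a rational map $\pi:X\dashrightarrow\mathbb P^1$ whose general fibre $Z$ has an elliptic normal curve of degree $e$ as its curve section.*

*Proof:* Two distinct elliptic pencils satisfy $(E+E')^2\ge4$. So the pencil $|E|$ of degree $e$ is unique, by the Hodge index theorem.

Fix a very general curve section $C$, and let $S_t$, $t\in\mathbb P^k$, be the surface sections through it. The map $t\mapsto\mathcal O_C(E_t)$ from $\mathbb P^k$ to $\operatorname{Pic}C$ is rational, hence constant. Its value is a complete $g^1_e$, since $C$ is not hyperelliptic and $g\ge11$. Thus each general $S_t$ has a unique elliptic fibration extending a fixed map $C\to\mathbb P^1$. Together these fibrations define $\pi$.

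The transform of $Z$ on the blow-up along $C$ is flat over $\mathbb P^k$ in codimension one, with fibres of degree $e<d$. So it contains no product of $C$ with a hypersurface of $\mathbb P^k$, and therefore $C\not\subset Z$. Hence $\deg Z=\deg E_t=e$, and the general curve section of $Z$ belongs to the elliptic pencil of a surface section. It spans $\mathbb P^{e-1}$ by the geometric Riemann–Roch theorem. ∎

**Proposition (2.10).** *Suppose that $\varepsilon\le4$, or that $\varepsilon=5$ and $d\ge26$. Then $X$ is not excessive, and $d\le48$ unless $X$ is ruled.*

*Proof:* We use Lemma (2.9). The fibre $Z$ is normal and has the graded Betti numbers of its curve section. The spans of the fibres form a scroll $\mathbb P(\mathcal E)$, where $\mathcal E$ is the image of $H^0(H)\otimes\mathcal O\to\pi_*H$. This is a globally generated bundle of rank $k+e$ and degree $g+1-e$.

For $e\ge4$, let $\mathcal V\subset\operatorname{Sym}^2\mathcal E$ be the bundle of quadrics through the fibres. Since $X$ is projectively normal, $\chi(\mathcal V)$ is the number of quadrics through $X$ modulo those through the scroll, namely $\binom{g-2}2-\binom{g+1-e}2$. So $\deg\mathcal V=g-5$ if $e=4$, and $\deg\mathcal V=2g-12$ if $e=5$.

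*The case $e=3$.* Write $\mathcal E=\bigoplus\mathcal O(e_i)$ with $e_1\ge e_2\ge\cdots$, and let $x_i$ be the corresponding coordinates. Put $b=e_2$, $c=e_3$, $s=\sum_{i\ge4}e_i$ and $\beta=g-4=e_1+b+c+s-2$. A comparison of degrees shows that the fibres are defined by a section of $\operatorname{Sym}^3\mathcal E(-\beta)$. So $x_ix_jx_l$ occurs only if $e_i+e_j+e_l\ge\beta$.

Since $Z$ is irreducible, $3b\ge\beta$, so $b\ge3$. Since $Z$ is normal, $e_1+2c\ge\beta$, that is $c\ge b+s-2$. As $e_1+c+e_4<\beta$, a variable $x_l$ with $l\ge4$ can occur only multiplied by $x_1^2$, $x_1x_2$ or $x_2^2$. Put $w=2e_1-\beta$ and $w'=e_1+b-\beta$. The inequalities above give
$$w'\le w\le8-b-4s,\qquad w'\le4-b-2s.$$
Some $x_l$ with $l\ge4$ occurs, by Lemma (2.3)(ii). So $w\ge-s$, and therefore $s\le1$.

At least $k-s$ of the $e_l$ vanish. The coefficients of the corresponding variables are independent, because $X$ is not a cone. Hence
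$$k\le s+h^0\big(\mathcal O(w)\oplus\mathcal O(w')\oplus\mathcal O(2w'-w)\big).$$
If $b\ge5$ this gives $k\le9-b$, so $g\le3b+4\le31-3k$. If $b=4$ we get $g\le16$ and $k\le6$. If $b=3$ we get $g\le13$ and $k\le8$. Both assertions follow.

*The case $e=4$.* By Proposition (2.5) we may assume that $X$ is not ruled. The fibres are defined by $q_i\in H^0(\operatorname{Sym}^2\mathcal E(-b_i))$, with $b_1\ge b_2$ and $b_1+b_2=g-5\ge6$.

Let $\mathcal E_1$ be the smallest subbundle such that $q_1$ lies in $\operatorname{Sym}^2\mathcal E_1$, and let $\rho\ge3$ be its rank. Define $\mathcal E_2/\mathcal E_1$, of rank $\rho'$, in the same way from the image of $q_2$ in $\operatorname{Sym}^2(\mathcal E/\mathcal E_1)$. The projection of $Z$ to $\mathbb P(\mathcal E_2)$ has linear fibres of dimension at least $k+3-\rho-\rho'$. So $\rho+\rho'\ge5$.

The two discriminants give $2\deg\mathcal E_1\ge\rho b_1$ and $2\deg(\mathcal E_2/\mathcal E_1)\ge\rho'b_2$. Since $\deg\mathcal E=b_1+b_2+2$, the first inequality implies $b_2\ge0$. The two together imply
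$$b_1+(\rho+\rho'-5)b_2+2\deg(\mathcal E/\mathcal E_2)\le4.$$
Hence $g\le13$, $b_2\ge2$ and $\mathcal E=\mathcal E_2\oplus\mathcal O^{k-1}$. The last $k-1$ variables occur only linearly in $q_2$, with independent coefficients because $X$ is not a cone. So $k-1\le h^0(\mathcal E_2(-b_2))\le b_1+3\le7$, and $X$ is not excessive.

*The case $e=5$.* By Propositions (2.5) and (2.7) we may assume that $X$ is neither ruled nor quadric fibred. Put $\beta=g-6$. The general fibre is defined by the Pfaffians of a skew matrix, which extends to a nowhere vanishing section $m$ of $\bigwedge^2\mathcal V\otimes\mathcal E(-\beta')$ for some $\beta'$.

The scroll of a general curve section corresponds to a quotient of $\mathcal E$ of rank 4, and a dimension count shows that the image of $m$ there still vanishes nowhere. It is thus the matrix in the resolution of a pentagonal canonical curve [S, §6], whence $\beta'=\beta$. Write $\mathcal V=\bigoplus\mathcal O(\beta/2-w_i)$ with $w_1\le\dots\le w_5$. Then
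$$\textstyle\sum w_i=\beta/2,\qquad m_{ij}\in H^0(\mathcal E(-w_i-w_j)).$$
We call $w_i+w_j$ the weight of $m_{ij}$. We view linear relations among the $m_{ij}$ over $\mathbb C(\mathbb P^1)$ as 2-forms. They have three properties.

(1) *No nonzero relation is decomposable.* Otherwise $m_{45}=0$ in some basis, and the matrix $(m_{i4},m_{i5})_{i\le3}$ has rank one on $Z$. For each $\tau$ the three forms $m_{i5}-\tau m_{i4}$ are independent, as $Z$ lies on no reducible quadric. So the fibres of the ratio of the two columns lie in spaces $\mathbb P^{k+1}$. Since $Z$ is cut out by quadrics, they are quadrics or linear spaces, contrary to assumption.

(2) *There is at most one relation among the $m_{ij}$ with $i,j\ge2$.* Otherwise these entries map $Z$ into a quadric of dimension at most 2. The other four Pfaffians are linear on the fibres of this map, so $X$ is ruled.

(3) *There are at most three independent relations.* Otherwise $Z$ is a cone over a variety of dimension at most 2, and $X$ is ruled.

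By (1), every relation involves two entries with disjoint pairs of indices. So it involves an entry of weight at most $\beta/4-w_1/2$.

If $w_1\ge0$, put the relations in echelon form with respect to increasing weight and delete their leading entries. The total weight is $2\beta$, so by (3) the remaining independent entries have total weight at least $5\beta/4$. If $w_1<0$, then (2) gives independent entries of total weight at least $\frac52(\beta/2-w_1)>5\beta/4$.

A subsheaf of $\mathcal E$ has degree at most $\deg\mathcal E=\beta+2$. So $\beta\le8$, which means $d=26$, $w_1\ge0$ and equality throughout. If $X$ is excessive, then $k=7$ and $\mathcal E$ has rank 12. The quotient of $\mathcal E$ by the saturated span of the ten entries is then a nonzero trivial bundle. So $X$ is a cone, a contradiction. ∎

## 3. THE BUNDLE OF PRINCIPAL PARTS

In this section $X$ is neither ruled nor quadric fibred, $\varepsilon\ge5$, and $\varepsilon\ge6$ if $d\ge26$. We will prove the following.

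**Proposition (3.1).** *Under these assumptions $d\le48$ and $X$ is not excessive.*

The bundle $T_Y|_S$ is an extension of $L^{\oplus k}$ by the semistable bundle $T_S$. So the Harder–Narasimhan slopes of $T_Y$ lie in $[0,d]$. A term $G\ne0,T_Y$ of the filtration therefore has $\mu_{\min}(G)>0$ and is a foliation. By [CP, Theorem 1.1] its leaves are the fibres $Z$ of a rational map, and they are rationally connected.

**Lemma (3.2).** *Let $q$ and $td$ be the rank and degree of $T_Y/G$. Then $t\ge q-2$. Moreover $t\ge3/2$ if $q=3$, and $t\ge1$ if $q=2$. If $q=1$ and $t<1/2$, the leaves cut an elliptic pencil on $S$.*

*Proof:* The first inequality holds because $G$ has slope at most $d$.

Take a general linear section of $X$ of dimension $q+j$, and a log resolution of it on which the fibration is a morphism. Let $Z_j$ be the general fibre and $\Delta$ the reduced exceptional divisor. By Lemma (2.1), $K_{Z_j}+(q+j-2)H$ is equivalent to an effective divisor supported on $\Delta$. We claim that
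$$K_{Z_j}+\Delta+\tau H\ \text{ pseudoeffective on }Z_j\quad\Longrightarrow\quad t\ge q+j-2-\tau.\tag{3.3}$$
Indeed, consider a log smooth, log canonical pair with boundary $\Theta$ and $K+\Theta$ pseudoeffective. By [CP, Remark 3.3 and Theorem 3.4], the canonical class of the foliation defined by a fibration, plus the horizontal part of $\Theta$, is pseudoeffective. We apply this with $\Theta$ the sum of $\Delta+\tau'H$, for $\tau'>\tau$, and the pull-back of a sufficiently ample divisor from the base. The canonical class of our foliation has degree at most $(t-q-j+2)d$, and (3.3) follows.

Let $q=3$. As $X$ is not ruled, the curve $Z_1$ has degree at least 2. Then $K_{Z_1}+2H$ has positive degree, so $Z_1$ meets $\Delta$. Hence (3.3) applies with $\tau=1/2$.

Let $q=2$. If $Z_1$ is not rational, (3.3) applies with $\tau=0$. Otherwise $Z$ is a birational projection of a variety of minimal degree. This variety is not a linear space or a quadric. It is not a scroll of higher degree either, since its unique ruling would make $X$ ruled.

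So there is a birational morphism $\phi:Z_2\to\mathbb P^2$ with $H=\phi^*\mathcal O(2)$. The effective divisor in $|K_{Z_2}+2H|$ contains the exceptional curves of $\phi$ and the transform of a line $\ell$. Hence $K_{Z_2}+\Delta\ge\phi^*(K_{\mathbb P^2}+\ell)=-H$, and (3.3) applies with $\tau=1$.

Let $q=1$ and $t<1/2$. By (3.3), $2K+H$ is not pseudoeffective on the regular surface $Z_2$. Contracting $(-1)$-curves of degree at most 1, we reach a plane with $H$ of degree at most 5, or a rational ruled surface with $H\cdot f\le3$.

The curve section $Z_1$ is not rational, as it moves on $S$. Suppose its genus is at least 2. On the surfaces just listed, the map given by $|K+H|$ is of one of two kinds:

- it has conics as fibres, and its image is the canonical image of $Z_1$;
- it is birational onto the intersection of the quadrics through the canonical image of $Z_1$ (the whole plane in genus 3).

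In both cases the image depends only on $Z_1$. By vanishing and rational connectedness, restriction identifies $H^0(K+kH)$ on a resolution of $Z$ with $H^0(K_{Z_2}+H)$ and with $H^0(K_{Z_1})$. Letting $Z_2$ vary through a fixed $Z_1$, we see that $|K+kH|$ maps $Z$ onto that same image. Its fibres are quadrics of dimension $k$ or linear spaces of dimension $k-1$, contrary to assumption. So $Z_1$ has genus one. ∎

Set $A=\Omega_Y^1(H)$. Applying the lemma to the part of $T_Y$ of slope less than $d/2$, we find two cases.

*Case I:* all slopes of $A$ are at most $d/2$.

*Case II:* the maximal destabilizing subsheaf $\mathcal M\subset A$ is the line bundle defined by a pencil on $Y$, this pencil cuts an elliptic pencil $|E|$ on $S$, and all slopes of $A/\mathcal M$ are at most $d/2$.

For a sheaf $\mathcal F$ on $Y$ we write $\chi(\mathcal F)$ for $\chi(\mathcal F|_S)$. Thus $\deg A=2d$ and $\chi(A)=d+2k-20$. Let $\mathcal F$ be semistable on $Y$ or on $S$, of rank $b$ and slope $\sigma$. Then Bogomolov's inequality [La, Theorem 3.2] and the Hodge index theorem give
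$$\chi(\mathcal F)\le b\Big(2+\frac{\sigma^2}{2d}\Big).\tag{3.4}$$

For a saturated subsheaf $\mathcal O(H-D)$ of a reflexive sheaf $\mathcal F$, let $z$ be the length of the zero scheme of the inclusion restricted to $S$. Computing intersections on $S$, put $y=D\cdot L$ and $c=y-D^2+2z$. Then
$$\chi(\mathcal F)-\chi\big((\mathcal F/\mathcal O(H-D))^{**}\big)=2+\frac{d-y-c}{2}.\tag{3.5}$$

**Lemma (3.6).** *In Case II let $e=L\cdot E$. The invariants of $\mathcal M$ satisfy $0\le y<d/2$ and one of the following:*

*(a) $y=2e$ and $c\ge2e$;  (b) $y\ge e$ and $c\ge e+10$;  (c) $c\ge20$.*

*Proof:* The pencil is a morphism near $S$. We have $D=2E-\sum(F-F_{\rm red})$, where $F$ runs over the nonreduced fibres on $S$ which are cut by nonreduced fibres on $Y$. By Bertini's theorem, the multiplicities in such a fibre are the same on $S$ and on $Y$.

Each $F-F_{\rm red}$ has degree at most $e$ and square at most $-2$. By Kodaira's list, each $F$ has at least four points where components of different multiplicities meet. There two components of the fibre on $Y$ meet, so each such point contributes to $z$. The three cases correspond to no, one, and at least two such fibres. ∎

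*Proof that $d\le48$.* In Case I, (3.4) gives $\chi(A)\le2(k+2)+d/2$, that is $d\le48$.

In Case II, apply Lemma (3.2) to the quotient of $T_Y$ formed by its last two factors. (The inequality $t\ge q-2$ also holds if this quotient is all of $T_Y$.) Whether $q=2$, $q=3$ or $q\ge4$, we find that the slopes of $A/\mathcal M$ are at most $(d+y)/3$. Then (3.4) and (3.5) give
$$48\ge\frac{2d}3+c+\frac{y(d-y)}{3d}.$$
For $d\ge50$ we have $e\ge6$, and this contradicts Lemma (3.6). ∎

From now on we suppose that $X$ is excessive, so $k\in\{4,5,7,8\}$. Let $P$ be the bundle of principal parts:
$$0\to A\to P\to\mathcal O(H)\to0,\qquad\operatorname{rk}P=k+3,\quad\deg P=3d,\quad\chi(P)=\frac{3d}2+2k-18.$$
The bundle $P|_S$ is generated by $H^0(H)$ outside curves of degree zero. A quotient of degree zero would give a point common to the tangent spaces along $S$, against Lemma (2.3). So Lemma (2.4) applies to all torsion free quotients of $P|_S$.

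Put $P'=P$ in Case I and $P'=(P/\mathcal M)^{**}$ in Case II. Intersecting with the kernel of the map to $\mathcal O(H)$, we see that
$$\text{a subsheaf of }P'\text{ of rank }j\text{ has degree at most }(j+1)d/2.\tag{3.7}$$
Consequently $\sum b(\sigma-d/2)\le d/2$, where the sum runs over the Harder–Narasimhan factors of $P'$ of rank $b$ and slope $\sigma>d/2$. In particular at most one factor has slope greater than $d-5$, and it has rank one.

**Lemma (3.8).** *In Case I, let $\mathcal O(H-D)\subset P$ be saturated with $y\le4$. Then $y\ge1$, $D^2\le-2$ and $z\ge1$. Hence $c\ge5$.*

*Proof:* The subsheaf is not contained in $A$. So we may take $D$ effective, and the subsheaf defines a meromorphic connection on $\mathcal O(H)$ with polar divisor $D$. The curvature is a section of $\Omega^2_Y(2D)$, whose slopes are at most $-d+8<0$. So the connection is flat.

By the residue theorem, $L$ is a linear combination of the traces on $S$ of the components of $D$. This shows that $y\ge1$. Every nonzero effective divisor of degree at most 4 on $S$ has negative square. So $D^2\le-2$, and since $L^2>0$, two components of $D$ meet at a point $p\in S$.

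Near $p$ the subsheaf is generated by $(f\omega,f)$, where $f$ is an equation of $D$ and $\omega$ is the closed connection form. Polar components of a closed form are invariant under the foliation it defines. Two of them pass through $p$, so $f\omega$ vanishes at $p$. Thus $z\ge1$. ∎

The next lemma is a form of the Grauert–Mülich theorem.

**Lemma (3.9).** *Let $\mathcal F$ be torsion free on $Y$.*

*(i) If two consecutive Harder–Narasimhan slopes of $\mathcal F|_S$ differ by at least 2, the corresponding term comes from a subsheaf of $\mathcal F$.*

*(ii) If $\mathcal F$ is semistable of rank $b$ and slope $\sigma$, then $\mu_{\max}(\mathcal F|_S)\le\sigma+(b-1)/2$.*

*Proof:* Let $M_L=\ker(H^0(L)\otimes\mathcal O_S\to L)$. The tangent bundle of the family of surface sections relative to $Y$ restricts to $M_L^{\oplus k}$ on $S$. By the descent argument of [HL, §3.1], a term $\mathcal F_1$ which does not come from $Y$ gives a nonzero map $M_L\to\mathcal Hom(\mathcal F_1,\mathcal F|_S/\mathcal F_1)$. So for (i) it suffices to show that $\mu_{\min}(M_L)>-2$.

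On a general $C\in|L|$ we have $0\to\mathcal O_C\to M_L|_C\to M_{\omega_C}\to0$, where the last bundle is semistable of slope $-2$ [PR]. A quotient of $M_L$ of slope at most $-2$ must therefore kill the equation of $C$ along $C$. These equations span the general fibre of $M_L$, so there is no such quotient.

For (ii), refine the filtration to one with stable factors. By (i), the slopes of consecutive factors, of ranks $r$ and $r'$, differ by less than 2. By integrality of degrees they differ by at most $(r+r')/2$. Averaging over the factors gives the bound. ∎

Put $d_*=d$ if $d\ge26$ and $d_*=20$ otherwise, and define
$$\lambda=\frac14+\frac4{d_*},\qquad\eta(\mathcal F)=\chi(\mathcal F)-\lambda\deg\mathcal F.$$
Note that $2\lambda^2d\ge8.1$. Inequality (3.4) implies
$$\eta(\mathcal F)\le\frac{b\,(\sigma-8)(\sigma-d_*/2)}{2d_*}.\tag{3.10}$$
For a stable sheaf on $S$ we write $r$ for its rank, $x$ for its degree, and $s=\chi-r$. Such a sheaf is simple, so Mukai's inequality $c_1^2\ge2rs-2$ holds. Hence $x^2\ge d(2rs-2)$.

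**Lemma (3.11).** *Let a stable sheaf on $S$ have $r\le11$, slope in $(0,d_*/2]$ and $\eta>0$. Then $s\le0$, or $s=1$ and $r\ge4$. In particular its slope is less than $5/(4\lambda)$.*

*Proof:* By (3.10) the slope is less than 8, and then $s\le2r$.

If $r,s\ge2$, or if $rs=3$, we have $\lambda^2x^2\ge8.1(rs-1)\ge(r+s)^2$. If $rs=2$, then $x\ge\lceil\sqrt{2d}\,\rceil$, which gives $\lambda x\ge3$. If $r=s=1$, then $x\ge5$, and $x\ge6$ when $d\ge26$. Since $d\le48$, this gives $\lambda x\ge2$. In all these cases $\eta\le0$. ∎

**Lemma (3.12).** *Let $\mathcal Q$ be the double dual of the quotient of $P'$ by a term of its Harder–Narasimhan filtration. For $\sigma_0\le5$, let $Q$ be the quotient of $\mathcal Q|_S$ formed by its stable factors of slope less than $\sigma_0$, and let $R$ be its rank.*

*(i) If $R\ge k$, then $\deg Q\ge(R-k+2)d/2$ in Case I, and $\deg Q\ge(R-k+1)d/2+y$ in Case II.*

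*(ii) Suppose $\sigma_0=5/(4\lambda)$ and $R\le9$. Then either every factor of $Q$ with $\eta>0$ has $s=1$ and $4\le r\le6$, or $R\ge7$ and $\chi(Q)\le R+1$.*

*Proof:* (i) The kernel of $P'|_S\to Q$ has rank $j\le3$, and we must show that its degree is at most $(j+1)d/2$. Go up the filtration of $\mathcal Q|_S$ from $Q$ until the first gap of at least 2, or until the top. The at most three ranks passed on the way have slopes less than $7$, $9$ and $11$, hence less than $d/2$ on average. The rest of the kernel comes from $Y$ by Lemma (3.9), so (3.7) applies to it.

(ii) Suppose some factor has $r\ge7$ and $s\le1$. The others have rank at most 2 and slope less than $5/(4\lambda)$, so they have $s\le0$ by Lemma (3.11). Thus $\chi(Q)\le R+1$.

Otherwise every factor of rank at least 7 has $\eta\le0$ and slope greater than $1/\lambda$. The factor of least slope is a quotient, so if its rank is at most 6, its slope is at least $1/\lambda$ by Lemma (2.4). Hence all slopes are at least $1/\lambda$, and factors with $s\le0$ have $\eta\le0$. ∎

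*End of the proof of Proposition (3.1) for $k=4,5,7$.* Here $d_*=d$ and $\eta(P)=3d/4+2k-30$. Let $\mathcal Q$ be formed by the factors of $P'$ of slope less than 8.

We first bound $\eta(\mathcal Q)$ from below. By (3.10), factors with slope in $[8,d/2]$ have $\eta\le0$. By (3.7) and (3.10), those of larger slope contribute at most $(\sigma_1-8)/4$, where $\sigma_1\le d$ is the largest slope.

In Case I this contribution is at most $(d-13)/4$. This is clear if $\sigma_1\le d-5$. Otherwise Lemma (3.8) gives $\sigma_1\le d-1$, and $D^2\le-2$ improves (3.4) by 1 for the first factor. Hence
$$\eta(\mathcal Q)\ge\frac d2+2k-\frac{107}4\qquad\text{in Case I.}$$
In Case II, (3.5) and Lemma (3.6) with $e\ge6$ give
$$\eta(P)-\eta(P')=\frac{d-8}4-\frac{c+(1-2\lambda)y}2\le\frac{d-8}4-9+\frac{48}d.$$
Therefore
$$\eta(\mathcal Q)\ge\frac d4+2k-17-\frac{48}d\qquad\text{in Case II.}$$
So $\eta(\mathcal Q)>0$ for $k=4,5$. For $k=7$ we have $\eta(\mathcal Q)>1$, except in Case I with $d=26$, where $\eta(\mathcal Q)\ge1/4$.

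Now we bound $\eta(\mathcal Q)$ from above. By Lemma (3.9)(ii), the slopes of $\mathcal Q|_S$ are less than $8+9/2<d/2$. Take $\sigma_0=5/(4\lambda)=5d/(d+16)$ in Lemma (3.12). Then $\eta(\mathcal Q)\le\eta(Q)$ by Lemma (3.11). Comparing $\deg Q<R\sigma_0$ with Lemma (3.12)(i), we get $R\le k-1$ in Case I and $R\le k$ in Case II.

Put $\varphi(r)=r+1-\lambda\sqrt{2d(r-1)}$. A factor with $s=1$ has $\eta\le\varphi(r)$. In the second alternative of Lemma (3.12)(ii) we have $\eta(Q)\le\varphi(R)$, by Lemma (2.4).

If $k\le5$, then $\lambda\sqrt{2d}>3$. So $\varphi(4)$ and $\varphi(5)$ are negative, and $\eta(Q)\le0$. This is a contradiction.

If $k=7$, then $\lambda\sqrt{2d}>2.91$, so
$$\varphi(4)<0,\qquad\varphi(5)<0.2,\qquad\varphi(6)<0.5,\qquad\varphi(7)<0.9.$$
Thus $\eta(Q)<1$. In Case I with $d=26$ we have $R\le6$, and a factor with $(r,s)=(6,1)$ has $x\ge17$ and $\eta<0.2$. So $\eta(Q)<1/4$, which is again a contradiction.

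*End of the proof for $k=8$.* Here $20\le d\le24$ and $\lambda=9/20$. Put
$$\theta=2\chi-\deg+\operatorname{rk}=\operatorname{rk}-\tfrac1{10}\deg+2\eta,$$
so that $\theta(P)=7$. Let $\mathcal Q$ be formed by the factors of $P'$ of slope at most $d-5$.

By (3.5), removing a line subsheaf lowers $\theta$ by $5-c$, and $c\ge0$ when $0\le y\le d$. Lemmas (3.8) and (3.6) therefore give
$$\theta(\mathcal Q)\ge7\ \text{ in Cases I and II(a)},\qquad\theta(\mathcal Q)\ge12\ \text{ in Cases II(b) and II(c)}.\tag{3.13}$$

A factor of $\mathcal Q$ of rank $b\ge2$ has slope at most $\min\{d/2+d/(2b),\,3d/b\}$. By Lemma (3.9)(ii), and by integrality when $b=2$, all slopes of $\mathcal Q|_S$ are at most $d-5$.

A stable factor of slope $\sigma\in[5,d-5]$ has $\theta\le0$. Indeed Mukai's inequality gives
$$\theta/r\le3+2/r^2-\sigma(1-\sigma/d).$$
This is negative for $r\ge2$. For $r=1$ it is less than 1, except when $x=5$ or $x=d-5$. In those two cases it is less than 2 and $\theta$ is even.

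Hence $\theta(\mathcal Q)\le\theta(Q_1)$, where $Q_1$ is the quotient of Lemma (3.12) for $\sigma_0=5$. Let $Q$ be the quotient for $\sigma_0=5/(4\lambda)=25/9$. Then $\eta(Q_1)\le\eta(Q)$ by Lemma (3.11).

Factors with $s=1$ and $r=4,5,6$ have $x\ge11,13,15$, hence $\eta\le0.05,\,0.15,\,0.25$. So the first alternative of Lemma (3.12)(ii) gives $\eta(Q)\le0.25$.

In Cases I and II(a), Lemmas (3.12)(i) and (2.4) show that both $Q$ and $Q_1$ satisfy $\deg\ge10(\operatorname{rk}-6)$. Since $\deg Q<25R/9$, we get $R\le8$. Consider the second alternative of Lemma (3.12)(ii).

- If $R=8$, then $\deg Q\ge20$ and $\eta(Q)\le0$.
- If $R=7$, then $\deg Q\ge16$. Equality would give $d=20$ and a divisor $M$ of degree 16 with $M^2=12$, so that $L-M$ is isotropic of degree 4. So $\deg Q\ge17$ and $\eta(Q)\le0.35$.

Therefore $\theta(Q_1)\le6.7$, against (3.13).

In Cases II(b) and II(c) we have $\deg\ge10(\operatorname{rk}-7)$ instead, so $R\le9$. For $R=7,8,9$ we have $\deg Q\ge16,17,20$. Hence $\eta(Q)\le1.35$ and $\theta(Q_1)\le9.7$, again against (3.13). This proves Proposition (3.1). ∎

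## 4. THE GENUS BOUND AND THE CORANK BOUND

We begin with the examples. Grade $R=\mathbb C[x_0,x_1,z,y]$ by the weights $1,1,4,6$, and let $F\in R_{12}$ be general. The surface $F=0$ has one node. Its resolution is an elliptic K3 surface with fibre $E$ and section $\sigma$. For $7\le m\le11$, the space $R_m$ is the complete system of
$$L_m=mE+\lfloor m/2\rfloor\sigma,$$
which is nef and not hyperelliptic, of genus $\lfloor m^2/4\rfloor+1$.

Let $g_1,\dots,g_k$ be a basis of $R_{12-m}$. Define $X_m$ to be the image, under the forms of degree $m$, of the hypersurface
$$F+t_1g_1+\dots+t_kg_k=0\quad\text{in }\mathbb P(1,1,4,6,m,\dots,m).$$
For $m=8,10$ these are analogues of the weighted sextics identified by Totaro (see [CD]).

**Table (4.1)**

| $m$ | 11 | 10 | 9 | 8 | 7 |
|---|---|---|---|---|---|
| $\dim X_m$ | 4 | 5 | 6 | 8 | 10 |
| $g$ | 31 | 26 | 21 | 17 | 13 |

A general surface section of $X_m$ is given by equations $t_i=h_i$ with $h_i\in R_m$. It is the image under $L_m$ of the K3 surface $F+\sum h_ig_i=0$. So $X_m$ is admissible provided it is not a cone.

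A vertex $v$ in the space of the $t_i$ would give $\sum v_ig_i=0$, which is impossible. Any other vertex would project to a vertex of the toric threefold defined by $R_m$. The torus action would then make some coordinate point a vertex. But every monomial of degree $m$ occurs in a quadratic binomial relation, so this is impossible too.

Finally, take a general quadric section of a cone over the cubic Veronese surface in $\mathbb P^9$, with vertex of any positive dimension. It is admissible of genus 10, as its points have multiplicity at most $9<18$.

**Theorem (4.2).** *Let $X\subset\mathbb P^{g+n-2}$ be a variety of dimension $n\ge4$, not a cone, whose general curve section is a smooth canonical curve of genus $g$. Suppose that its general surface section is a K3 surface with at worst rational double points; equivalently, that $X$ has canonical singularities. Then:*

*(i) $g\le31,\,26,\,21,\,17,\,17,\,13,\,13$ for $n=4,5,6,7,8,9,10$ respectively, and $g\le10$ for $n\ge11$;*

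*(ii) the bound in (i) is attained for every $n$;*

*(iii) if $g\ge26$, then $X$ is birationally fibred over a threefold in linear spaces of dimension $n-3$;*

*(iv) if $n=10$ and $g\ge11$, the general curve section is trigonal or tetragonal.*

*Proof:* If (i) or (iv) fails, then some general linear section of $X$, possibly $X$ itself, is excessive. To see this, take the smallest dimension in which one of the two statements fails.

By Proposition (2.10), this section has $\varepsilon\ge5$, and $\varepsilon\ge6$ if $d\ge26$. By Propositions (2.5) and (2.7) it is neither ruled nor quadric fibred. This contradicts Proposition (3.1).

Propositions (2.7), (2.10) and (3.1) also show that $d\le48$ unless $X$ is ruled, which is (iii). Part (ii) follows from the examples above, together with general hyperplane sections of $X_8$ and $X_7$. ∎

We now apply this to the Gaussian map $\Phi_{\omega_C}:\bigwedge^2H^0(\omega_C)\to H^0(\omega_C^{\otimes3})$.

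**Theorem (4.3).** *Let $C$ be a smooth canonical curve of genus $g\ge11$ and Clifford index at least 3, which is a hyperplane section of a K3 surface with at worst rational double points. Then $\operatorname{corank}\Phi_{\omega_C}\le8$. More precisely,*
$$\operatorname{corank}\Phi_{\omega_C}\le8,\,7,\,5,\,4,\,3,\,2\quad\text{for}\quad g\ge11,\,14,\,18,\,22,\,27,\,32$$
*respectively, and each of these six bounds is attained in its range.*

*Proof:* By [CDS, (2.2)], $C$ is a linear section of a variety $X$ of dimension $\operatorname{corank}\Phi_{\omega_C}+1$ which is not a cone. Every surface extension of $C$ other than the cone is a linear section of $X$. The given K3 surface is one of them, so $X$ is admissible if its dimension is at least 3. By semicontinuity its general curve section has gonality at least 5. The bounds now follow from Theorem (4.2)(i) and (iv).

The values $7,4,2$ occur in genera $17,26,37$ by [CD, Theorem 4.1]. The value 5 occurs in genus 19 by [CLM, Table (2.12)]. The value 3 occurs for the curve sections of $X_{11}$, by [CDS, Theorem 2.1].

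For the value 8, let $S\subset\mathbb P=\mathbb P(1,1,1,3)$ be a very general sextic double plane with a tritangent line. Then $\operatorname{Pic}S$ is generated by $h$ and $\Gamma$, with $h^2=2$, $h\cdot\Gamma=1$ and $\Gamma^2=-2$. The class $L=3h+\Gamma$ is very ample of genus 12.

A decomposition $L=M+M'$ into moving classes with $M\cdot M'\le4$ would give an isotropic class, by the Hodge index theorem. This lattice has none. So the smooth members $C$ of $|L|$ have Clifford index at least 3 by [GL].

The Euler sequence gives $H^0(T_{\mathbb P}|_S(-L))=0$. The normal bundle sequence then gives
$$h^1(T_S(-L))\ge h^0(6h-L)=h^0(3h-\Gamma)\ge7.$$
Since $\operatorname{corank}\Phi_{\omega_C}=h^1(T_S(-L))+1$ by [CDS, Corollary 2.8], the corank is 8. ∎

**(4.4)** *Remark.* The hypothesis on the K3 surface cannot be dropped from either theorem. Smooth plane curves of large degree have corank 10, and they extend to elevenfolds which are not cones [CDS].
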